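\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{case}{Case}

\newcommand{\calF}{\mathcal{F}}

\title{The five-colour bound for injective colourings of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Hahn, Raspaud and Wang conjectured that every planar subcubic graph has an injective colouring with five colours. We prove this bound for every subcubic graph, planar or not, that has no cycle of length $3$ or $6$. It follows that $7$ is the least girth which guarantees an injective $5$-colouring of a subcubic graph. We also prove the conjecture for the cyclically $5$-edge-connected cubic planar graphs whose non-trivial cyclic $5$-edge-cuts are induced matchings. This class contains the fullerenes, for which the known proof is computer-assisted. The conjecture remains open in general.
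\end{abstract}

\section{Introduction}

This article concerns a conjecture on the injective chromatic number of subcubic graphs. We prove the conjectured bound for all subcubic graphs that avoid two small configurations, and we apply this to a class defined by short cycles and to a class defined by connectivity.

All graphs are finite and simple. A graph is \emph{subcubic} if its degrees are at most $3$ and \emph{cubic} if they all equal $3$. Its \emph{girth} is the length of a shortest cycle. A vertex colouring of $G$ is \emph{injective} if any two distinct vertices with a common neighbour receive different colours. The least number of colours in such a colouring is the \emph{injective chromatic number} $\chi_i(G)$. The \emph{two-step graph} of $G$ has vertex set $V(G)$, and two distinct vertices are adjacent in it if they have a common neighbour in $G$. Thus $\chi_i(G)$ is the chromatic number of the two-step graph.

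Injective colourings were introduced by Hahn, Kratochv\'il, \v{S}ir\'a\v{n} and Sotteau~\cite{HKSS}. The two-step graph of a subcubic graph has maximum degree at most $6$. Brooks' theorem then gives $\chi_i(G)\le 6$ for every connected subcubic graph other than the Heawood graph~\cite{CHRW,HKSS}. For planar graphs, one colour fewer is expected to suffice.

\begin{conjecture}[\cite{CHRW}]\label{conj}
Every planar subcubic graph $G$ satisfies $\chi_i(G)\le 5$.
\end{conjecture}

Chen et al.~\cite{CHRW} showed that this bound would be tight and proved it for $K_4$-minor-free graphs. Lu\v{z}ar, \v{S}krekovski and Tancer~\cite{LST} proved it for planar graphs of girth at least $7$. Brimkov et al.~\cite{BELLMW} lowered the girth to $6$, also for list colourings. Foucaud et al.~\cite{FHMNNSV} showed that four colours suffice for bipartite planar subcubic graphs. With the help of a computer, they also verified the conjecture for \emph{fullerenes}, the cubic plane graphs whose faces have length $5$ or $6$.

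Without planarity, Cranston, Kim and Yu~\cite{CKY} proved that five colours suffice for subcubic graphs of maximum average degree less than $36/13$, and that this constant is best possible. Their result does not apply to cubic graphs. Reed's conjecture~\cite{Reed} would give $\chi_i(G)\le 5$ whenever the two-step graph of a subcubic graph $G$ is $K_4$-free.

We need some further terminology. For $X\subseteq V(G)$, the set of edges between $X$ and $V(G)\setminus X$ is a \emph{cyclic edge-cut} if both sides induce graphs containing a cycle. The cut is \emph{trivial} if one side induces a $5$-cycle. We call a cubic graph \emph{cyclically $5$-edge-connected} if it is connected, has girth at least $5$, and has no cyclic edge-cut with fewer than five edges. A graph is \emph{$4$-critical} if it is not $3$-colourable but all its proper subgraphs are. We use the following theorem of Kostochka and Yancey.

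\begin{theorem}[\cite{KY}]\label{thmKY}
Every $4$-critical graph on $n$ vertices has at least $\frac{5n-2}{3}$ edges.
\end{theorem}

\subsection{Our results}

Our first result needs neither planarity nor a bound on the average degree.

\begin{theorem}\label{thmCycles}
Let $G$ be a subcubic graph with no cycle of length $3$ or $6$. Then $\chi_i(G)\le 5$.
\end{theorem}

In particular, five colours suffice for all subcubic graphs of girth at least $7$. Proposition~\ref{propSix} shows that this fails for infinitely many connected cubic graphs of girth $6$. Our second result allows hexagons.

\begin{theorem}\label{thmPlanar}
Let $G$ be a cyclically $5$-edge-connected cubic planar graph in which every non-trivial cyclic $5$-edge-cut is an induced matching. Then $\chi_i(G)\le 5$.
\end{theorem}

There is no restriction on the lengths of the faces. The theorem applies to all cyclically $5$-edge-connected cubic planar graphs without non-trivial cyclic $5$-edge-cuts, that is, to the duals of the internally $6$-connected triangulations. It also applies to all fullerenes. These are cyclically $5$-edge-connected~\cite{Doslic}, and their only non-trivial cyclic $5$-edge-cuts lie between consecutive layers of a nanotube and are induced matchings~\cite{KS}. Both theorems pass to subgraphs. We do not prove Conjecture~\ref{conj} in full, and Section~\ref{secConclusion} describes what is missing.

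We deduce both theorems from a single statement. Let $J$ be the two-step graph of a subcubic graph $G$. We call the sets $N_G(u)$, for $u\in V(G)$, the \emph{lines} of $J$. A \emph{split pentagon} is an induced subgraph of $J$ consisting of a $5$-cycle $wprsq$ and a vertex $v$ adjacent to exactly $w$, $p$ and $q$ on this cycle. It is \emph{bad} if at least one of its two triangles $\{v,w,p\}$ and $\{v,w,q\}$ is not a line.

\begin{theorem}\label{thmMain}
Let $G$ be a subcubic graph whose two-step graph $J$ contains no $K_4$ and no bad split pentagon. Then $V(G)$ can be partitioned into a set inducing a bipartite subgraph of $J$ and a set inducing a $3$-colourable subgraph of $J$. In particular, $\chi_i(G)\le 5$.
\end{theorem}

The proof starts from an extremal vertex partition and exchanges vertices along odd cycles. This method goes back to Lov\'asz~\cite{Lovasz}, Catlin~\cite{Catlin} and Mozhan~\cite{Mozhan} (see also~\cite{CR}), and Lemma~\ref{lemTight} is a standard observation of this kind. We show that, after suitable exchanges, the vertices of degree $4$ in the second part are pairwise non-adjacent wherever they could obstruct a $3$-colouring. Critical graphs with this property were studied by Kierstead and Kostochka~\cite{KK} and by Postle~\cite{Postle}. In our setting, the lines allow us to treat them with Theorem~\ref{thmKY} alone.

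\subsection{Structure of the paper}

Subsection~\ref{subsecLemmas} contains two preliminary lemmas. Theorems~\ref{thmMain} and~\ref{thmCycles} are proved in Section~\ref{secSubcubic}, and Theorem~\ref{thmPlanar} in Section~\ref{secPlanar}. Section~\ref{secExamples} gives examples, and Section~\ref{secConclusion} lists open problems.

\subsection{Lemmas}\label{subsecLemmas}

From here to the end of Section~\ref{secSubcubic}, $J$ is the two-step graph of a subcubic graph $G$, and $V=V(G)$. Adjacency and degrees refer to $J$ unless we say otherwise. We identify a subset of $V$ with the subgraph of $J$ that it induces. We write $d_X(v)$ for the number of neighbours of $v$ in $X$, and $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$.

\begin{lemma}\label{lemLines}
Every vertex has degree at most $6$ and has at most three pairwise non-adjacent neighbours. A vertex of degree $6$ lies in exactly three lines. These lines have size $3$ and pairwise meet only in that vertex.
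\end{lemma}
\begin{proof}
Each line is a clique of size at most $3$, each edge of $J$ lies in a line, and each vertex lies in at most three lines. All the claims follow.
\end{proof}

An \emph{even path} is a path with an even number of vertices. A set $F\subseteq V$ is \emph{optimal} if it is bipartite and satisfies the following conditions, in this order of priority:
\begin{enumerate}
\item[(O1)] $F$ has as many vertices as possible;
\item[(O2)] $F$ has as few edges as possible;
\item[(O3)] as few components of $F$ as possible are even paths;
\item[(O4)] as few components of $F$ as possible are isomorphic to $K_2$.
\end{enumerate}
By (O1), every vertex $v\notin F$ has $d_F(v)\ge 2$. We call $v$ \emph{tight} for $F$ if $d_F(v)=2$.

\begin{lemma}\label{lemTight}
Let $F$ be optimal and let $v$ be tight for $F$. Then the component of $F+v$ containing $v$ is an odd cycle.
\end{lemma}
\begin{proof}
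By (O1), the graph $F+v$ has an odd cycle $Q$, and $Q$ contains $v$. Suppose that some vertex of $Q$ has degree at least $3$ in $F+v$. Walk along $Q$ from $v$ and let $u$ be the first such vertex. Every cycle of $F+v$ through $v$ also passes through $u$. Hence $F+v-u$ is bipartite. It has as many vertices as $F$ and fewer edges, contradicting (O2).
\end{proof}

In this situation $Q-v$ is a component of $F$ and an even path. We say that $v$ \emph{closes} this path.

\section{Subcubic graphs}\label{secSubcubic}

Until Theorem~\ref{thmMain} is proved, we assume that $J$ has no $K_4$ and no bad split pentagon.

Let $P$ be an even path. A vertex of $P$ is \emph{admissible} if it is not an end of $P$, or if $P$ has only two vertices. Every even path has an admissible vertex, and every admissible vertex has an admissible neighbour on the path.

Fix an optimal set $F_0$. A set $F$ is \emph{derived}, with \emph{rank} $k\ge 0$, if there are distinct components $P_1,\dots,P_k$ of $F_0$, distinct vertices $y_1,\dots,y_k\notin F_0$ and vertices $w_i\in P_i$ such that
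\begin{enumerate}
\item[(D1)] each $Q_i=P_i+y_i$ is an induced odd cycle, and $w_i$ is admissible in the even path $P_i$;
\item[(D2)] $F=(F_0\setminus\{w_1,\dots,w_k\})\cup\{y_1,\dots,y_k\}$;
\item[(D3)] the components of $F$ are the paths $Q_i-w_i$ and the components of $F_0$ other than $P_1,\dots,P_k$.
\end{enumerate}
A derived set is isomorphic to $F_0$, so it is optimal. The set $F_0$ itself is derived. Let $\calF$ be the family of derived sets of maximum rank. We use two facts about a set $F\in\calF$.
\begin{enumerate}
\item[(A)] The set $F_0\setminus F=\{w_1,\dots,w_k\}$ is independent, because its vertices lie in different components of $F_0$.
\item[(B)] If $w_i$ is tight for $F$ and $p\neq w_i$ is admissible in $P_i$, then $F+w_i-p\in\calF$. Indeed, $Q_i$ is then a component of $F+w_i$.
\end{enumerate}

The next lemma shows that tight vertices outside $F_0$ are harmless.

\begin{lemma}\label{lemNew}
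Let $F\in\calF$ and $R=V\setminus F$, and let $v\notin F_0$ be tight for $F$. Then $v$ has degree at most $5$ in $J$, and $v$ lies in no subgraph of $R$ of minimum degree at least $3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemTight}, the vertex $v$ closes a component $P$ of $F$. If $P$ were a component of $F_0$, then exchanging $v$ with an admissible vertex of $P$ would give a derived set of larger rank. Hence $P=Q_i-w_i$ for some $i$. Write $w=w_i$, and let $p$ and $q$ be the neighbours of $w$ on $Q_i$. They are the ends of $P$, so they are the two neighbours of $v$ in $F$.

Suppose that $v$ is not adjacent to $w$. Then the neighbours of $v$ in $F_0$ are among $p$, $q$ and the vertices $w_j$ with $j\ne i$. So $v$ has at most one neighbour in each component of $F_0$ other than $P_i$. If it has two neighbours in $P_i$, then they are $p$ and $q$, which are at distance $2$ in $P_i$. Thus $F_0+v$ is bipartite, contradicting (O1). Hence $v$ is adjacent to $w$. As $J$ has no $K_4$, the vertices $p$ and $q$ are not adjacent, and so $|P|\ge 4$.

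Apart from $p$ and $q$, the only possible neighbours of $w$ in $F$ are vertices $y_j$ with $j\ne i$. By (D3), the neighbours of $w$ in $F$ are pairwise non-adjacent. Lemma~\ref{lemLines} shows that $w$ is adjacent to at most one such $y_j$. Consider
\[
F'=F-p-q+v+w .
\]
In $F'$, the vertex $v$ is adjacent only to $w$, and $w$ has at most one further neighbour. Hence $F'$ is bipartite, and $|F'|=|F|$. Deleting $p$ and $q$ removes two edges. By (O2), the vertex $w$ is therefore adjacent to exactly one $y_j$ with $j\ne i$, and $F'$ has as many edges as $F$.

In passing from $F$ to $F'$, the even path $P$ loses its two ends, and the even path $Q_j-w_j$ gains a pendant path on two vertices at $y_j$. All other components are unchanged. By (O3), the vertex $y_j$ is an end of $Q_j-w_j$. This means that $w_j$ is an end of $P_j$, and since $w_j$ is admissible, $|P_j|=2$. So one component isomorphic to $K_2$ has disappeared. By (O4), another one has appeared, which forces $|P|=4$.

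Consequently $Q_i+v$ is a split pentagon. It is not bad, so $\{v,w,p\}$ and $\{v,w,q\}$ are both lines. By Lemma~\ref{lemLines}, both $v$ and $w$ have degree at most $5$. Since $d_F(v)=2$ and $d_F(w)=3$, we have $d_R(v)\le 3$ and $d_R(w)\le 2$. As $v$ is adjacent to $w$, the second claim follows.
\end{proof}

Let $F\in\calF$ and $R=V\setminus F$. An \emph{obstruction} in $R$ is an inclusion-minimal subset $K\subseteq R$ that is not $3$-colourable. An obstruction has a spanning $4$-critical subgraph. It is therefore $2$-connected, has minimum degree at least $3$, and satisfies the bound of Theorem~\ref{thmKY}. By Lemma~\ref{lemNew}, every tight vertex of $K$ lies in $F_0$. This gives a third fact.
\begin{enumerate}
\item[(C)] Every vertex of $K\setminus F_0$ has degree $6$, with three neighbours in $F$ and three in $K$.
\end{enumerate}

Call a vertex $x\in K$ \emph{heavy} if $d_R(x)=4$, and \emph{light} otherwise. A light vertex has three neighbours in $R$, all of them in $K$. A heavy vertex has degree $6$ and is tight, so it lies in $F_0$. By (A), the heavy vertices are pairwise non-adjacent, and (C) applies to all their neighbours in $K$.

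Since a heavy vertex $x$ has two neighbours in $F$, one or two of its three lines are contained in $R$. Let $\{x,a,b\}$ be such a line. At most one neighbour of $x$ in $R$ lies outside $K$, so we may assume that $a\in K$. Then $a$ is light, and hence $b\in K$ too. We call $\{a,b\}$ a \emph{pair of $x$}. By (C) and Lemma~\ref{lemLines}, each of $a$ and $b$ lies in only one line contained in $R$. Hence all pairs in $K$ are disjoint.

\begin{lemma}\label{lemObstruction}
Let $F\in\calF$ and let $K$ be an obstruction in $R=V\setminus F$.
\begin{enumerate}
\item[(a)] At most one edge joins $K$ to $R\setminus K$.
\item[(b)] Some heavy vertex $x$ has $d_K(x)=4$ and has exactly one pair. If an edge joins $K$ to $R\setminus K$, then $x$ can be chosen so that its two neighbours in $K$ outside its pair are adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|K|$. Let $h$ and $d$ be the numbers of heavy vertices with $d_K=4$ and with $d_K=3$, respectively. Then $d$ is the number of edges between $K$ and $R\setminus K$. Let $g\le h$ be the number of heavy vertices with two pairs. The graph $K$ has $\frac{3n+h}{2}$ edges, so $n\equiv h\pmod 2$, and Theorem~\ref{thmKY} gives $n\le 3h+4$. Counting the heavy vertices and their pairs, we obtain
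\begin{equation}\label{eqCount}
3(h+d)+2g\le n\le 3h+4 .
\end{equation}
Thus $d\le 1$, which is (a). Let $L$ be the set of light vertices. Since $K\setminus L$ is independent and $K$ is not $3$-colourable, $L$ is not bipartite.

\begin{case}[$d=0$]
Suppose that (b) fails, so that $g=h$. If $h=0$, then $n\le4$ and $K$ is a $K_4$, a contradiction. So $h\ge 1$. The number of light vertices in no pair is $n-5h$. It is even and at most $4-2h$.

If this number is $0$, then $L$ is $2$-regular and the pairs form a perfect matching of $L$. Then $L$ is bipartite, a contradiction. Hence $h=1$, and $K$ consists of a heavy vertex $x$, its pairs $\{a,b\}$ and $\{a',b'\}$, and two further light vertices $c$ and $c'$. Each of $a,b,a',b'$ has one neighbour besides $x$ and its partner. It follows that $c$ and $c'$ are adjacent, and that each of them is adjacent to two of $a,b,a',b'$.

If the two neighbours of $c$ lie in different pairs, then $L$ is a $6$-cycle with a chord between opposite vertices, which is bipartite. So we may assume that $c$ is adjacent to $a$ and $b$, and $c'$ to $a'$ and $b'$. The cycle $xacc'a'$ and the vertex $b$ now form a split pentagon. The triangle $\{a,b,c\}$ is not a line, because $\{x,a,b\}$ is the only line through $a$ contained in $R$. So this split pentagon is bad, a contradiction.
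\end{case}

\begin{case}[$d=1$]
By~\eqref{eqCount} and parity, $g=0$ and $n=3h+4$. So there are $h+1$ pairs, and exactly one light vertex $c$ lies in no pair. Call an edge of $K$ \emph{free} if it does not lie in the triangle formed by a heavy vertex and its pair. The light vertices are incident with $2(h+1)+3$ ends of free edges, and the heavy vertices with $2h+1$. As no two heavy vertices are adjacent, exactly two free edges lie inside $L$.

The other edges of $L$ form a matching. Hence an odd cycle of $L$ is a triangle, consisting of $c$ and the pair of some heavy vertex $x_0$, and it uses both free edges of $L$. The third neighbour $y_0$ of $c$ in $K$ is therefore heavy, and $y_0\ne x_0$ since $J$ has no $K_4$. Moreover, for every heavy vertex $u\ne x_0$, the free edges at the two vertices of the pair of $u$ lead to heavy vertices $\alpha(u)$ and $\beta(u)$.

If $\alpha(u)=\beta(u)$ for some $u$, then $x=\alpha(u)$ is as required in (b). Suppose that this never happens. Let $H$ be the loopless multigraph on the heavy vertices with the edge $x_0y_0$ and the edges $\alpha(u)\beta(u)$ for $u\ne x_0$. A heavy vertex meets at most two free edges, so every vertex of $H$ other than $x_0$ has degree at most $2$. Thus $H$ has a proper $3$-colouring, found greedily starting at $x_0$.

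We extend this colouring to $K$. For $u\ne x_0$, there are two ways to give the pair of $u$ the two colours not used on $u$. Since $\alpha(u)$ and $\beta(u)$ have different colours, at least one of the two ways is proper. Give the pair of $x_0$ the two colours not used on $x_0$, and give $c$ the colour of $x_0$, which differs from that of $y_0$. This is a $3$-colouring of $K$, a contradiction. \qedhere
\end{case}
\end{proof}

One more exchange now removes the obstructions.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Choose $F\in\calF$ such that $R=V\setminus F$ has as few components as possible and, subject to this, as few obstructions as possible. It suffices to show that $R$ has no obstruction. Suppose that $K$ is one, and let $C$ be the component of $R$ containing it. Choose $x\in K$ as in Lemma~\ref{lemObstruction}(b).

The vertex $x$ is tight and lies in $F_0$, so $x=w_i$ for some $i$. Let $p$ be an admissible neighbour of $x$ on $P_i$, and let $\{a,b\}$ be the pair of $x$. Each of the other two lines through $x$ contains one vertex of $F$ and one vertex of $K-x$. Call these vertices of $K$ $z$ and $z'$, where $\{x,p,z\}$ is a line. Put
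\[
F'=F+x-p \qquad\text{and}\qquad R'=V\setminus F'=R-x+p .
\]
By (B), we have $F'\in\calF$.

We first claim that every neighbour $t$ of $p$ in $K-x$ is one of $a,b,z,z'$. We have $t\notin F_0$, since otherwise $t=w_j$ with $j\ne i$, and then $t$ and $p$ would lie in different components of $F_0$. By (C), the vertex $t$ has degree $6$ and $d_F(t)=3$. If $t$ were not adjacent to $x$, then it would be tight for $F'$, contradicting Lemma~\ref{lemNew}. This proves the claim.

The graph $K-x$ is connected and contains all neighbours of $x$ in $R$, so $C-x$ is connected. The vertex $p$ is adjacent to $z\in C-x$. If $p$ had a neighbour in $R\setminus C$, then $R'$ would have fewer components than $R$. Hence all neighbours of $p$ in $R'$ lie in $C-x$, and $R$ and $R'$ have equally many components. An obstruction in $R'$ that avoids $p$ is an obstruction in $R$ different from $K$. By the choice of $F$, there is therefore an obstruction $K'$ in $R'$ with $p\in K'$.

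Since $J$ has no $K_4$, we may assume that $p$ is not adjacent to $b$. Then $d_{R'}(b)=2$, so $b\notin K'$. As $d_{R'}(a)\le 3$ and $a$ is adjacent to $b$, also $a\notin K'$. By the claim, $p$ has at most two neighbours in $K\cap K'$. So $p$ has a neighbour $q\in K'\setminus K$, and $q\in C-x$. In particular $C\ne K$, so an edge joins $K$ to $R\setminus K$.

By the choice of $x$, the vertices $z$ and $z'$ are then adjacent. As $J$ has no $K_4$, the vertex $p$ is not adjacent to $z'$. The argument used for $b$ and $a$ now gives $z'\notin K'$ and $z\notin K'$. Thus $pz$ joins $K'$ to $R'\setminus K'$. A path from $q$ to $z$ in $C-x$ contains a second edge joining $K'$ to $R'\setminus K'$. This contradicts Lemma~\ref{lemObstruction}(a) for $F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCycles}]
Suppose that $u,v,w$ are distinct vertices, and that the pairs $uv$, $vw$ and $wu$ have three distinct common neighbours in $G$, one for each pair. If one of these neighbours is among $u,v,w$, then two of $u,v,w$ are adjacent in $G$ and have a common neighbour, so $G$ has a triangle. Otherwise the six vertices form a $6$-cycle of $G$. Hence there is no such triple.

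It follows that every triangle of $J$ is a line, so no split pentagon is bad. If $\{u,v,w,x\}$ were a $K_4$ in $J$, then its three triangles through $x$ would be the neighbourhoods of three distinct vertices of $G$, and $u,v,w$ would be a triple as above. So Theorem~\ref{thmMain} applies.
\end{proof}

\section{Planar graphs}\label{secPlanar}

In this section $G$ is a cyclically $5$-edge-connected cubic plane graph, and cycles and faces are those of $G$ unless we say otherwise. Since $G$ is $2$-connected and cubic, every face is bounded by a cycle, and every path of length $2$ lies on exactly one facial cycle.

\begin{lemma}\label{lemRegion}
Let $D$ be one of the two open regions bounded by a cycle $C$ of length $\ell$. Let $X$ be the set of vertices in $D$, and let $S$ be the set of vertices of $C$ whose third edge enters $D$. Suppose that $S\neq\emptyset$ and that $G[X]$ has no cycle. Then $\ell\ge 8$. If $\ell=10$, then no two vertices of $S$ are consecutive on $C$.
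\end{lemma}
\begin{proof}
Let $i=|X|$ and $k=|S|$. The edges in $D$ form a forest with $k$ leaves and $i$ vertices of degree $3$. If this forest has $r\ge1$ components, then $i=k-2r$. By Euler's formula, $D$ contains $1+\frac{i+k}{2}$ faces. Their total length is $\ell+3i+k$, and each has length at least $5$. Hence $i\ge 3k+10-2\ell$, that is, $k+r\le \ell-5$. As $k\ge 2r$, we get $\ell\ge 8$.

If $\ell=10$, then $r=1$ and $i\le 2$. Any two vertices of $S$ are then joined through $D$ by a path of length at most $3$. Since $G$ has girth at least $5$, they are not consecutive on $C$.
\end{proof}

Every $6$-cycle of $G$ is facial. Indeed, one of its two regions has $|S|\le 3$. For this region $G[X]$ has no cycle, since $G$ has no cyclic edge-cut with at most three edges. Lemma~\ref{lemRegion} gives $S=\emptyset$, and so the region is a face.

\begin{proof}[Proof of Theorem~\ref{thmPlanar}]
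Let $J$ be the two-step graph of $G$. As $G$ has girth at least $5$, the ends of an edge $uv$ of $J$ have a unique common neighbour $m(uv)$ in $G$. So $uv$ lies in exactly one line. A triangle of $J$ through $uv$ that is not a line corresponds to a $6$-cycle of $G$ through the path $u\,m(uv)\,v$. This $6$-cycle is facial, so there is at most one such triangle. Any two of the four triangles of a $K_4$ share an edge. At most one of them could be a line and at most one a non-line, so $J$ has no $K_4$.

By Theorem~\ref{thmMain}, it remains to exclude split pentagons. Suppose that a $5$-cycle $wprsq$ of $J$ and a vertex $v$ form one. Exactly one of its two triangles is a line, say $\{v,w,p\}=N_G(m)$. With $m_1=m(vq)$ and $m_2=m(wq)$, the other triangle gives a facial hexagon $m\,v\,m_1\,q\,m_2\,w$ of $G$. Consider the walk
\[
W=m,\ p,\ m(pr),\ r,\ m(rs),\ s,\ m(sq),\ q
\]
of length $7$. Closing $W$ along the two halves of the hexagon gives closed walks $W_v$ and $W_w$ of length $10$. They correspond to the induced $5$-cycles $vprsq$ and $wprsq$ of $J$, so neither of them traverses an edge twice in succession.

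We claim that $W_v$ is a cycle. Otherwise it splits at a repeated vertex $u$ into two closed walks, each of which contains a cycle. Both are then $5$-cycles, and they are facial by the argument used above for $6$-cycles. At least one of $v$ and $m_1$ differs from $u$. The path of length $2$ centred at that vertex on $W_v$ lies on a facial $5$-cycle and on the facial hexagon, which is impossible. In the same way $W_w$ is a cycle.

Thus $W_v\cup W_w$ consists of three internally disjoint paths from $m$ to $q$, with ten internal vertices in total. It divides the sphere into the hexagonal face, a region $D_v$ bounded by $W_v$, and a region $D_w$ bounded by $W_w$. The third edge of each internal vertex enters $D_v$ or $D_w$. The third edges of the consecutive vertices $v,m_1$ enter $D_v$, and those of $w,m_2$ enter $D_w$. By Lemma~\ref{lemRegion}, the vertex sets $X_v$ and $X_w$ inside these regions both induce graphs with a cycle. So each of them is left by at least five edges. There are only ten third edges, so exactly five enter $D_v$, and all five end in $X_v$.

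These five edges form a cyclic edge-cut. It is not an induced matching, because $v$ and $m_1$ are adjacent. By hypothesis the cut is trivial. Its other side has at least twelve vertices, so $X_v$ induces a $5$-cycle. By planarity, the cut edges at $v$ and $m_1$ end at consecutive vertices of this $5$-cycle. This gives a $4$-cycle in $G$, a contradiction.
\end{proof}

\section{Examples}\label{secExamples}

We first show that $6$-cycles cannot be allowed in Theorem~\ref{thmCycles}. The construction uses the fact, exploited already in~\cite{CKY}, that the Heawood graph still needs six colours after one vertex is deleted.

\begin{proposition}\label{propSix}
There are infinitely many connected cubic graphs $G$ of girth $6$ with $\chi_i(G)\ge 6$.
\end{proposition}
\begin{proof}
The Heawood graph is the incidence graph of the Fano plane. Take $k\ge 2$ copies of it. In copy $i$, delete an edge $p_i\ell_i$, where $p_i$ is a point and $\ell_i$ is a line of the plane. Then add the edges $p_i\ell_{i+1}$, with indices modulo $k$. The resulting graph is connected and cubic. A cycle through a new edge contains a path of length at least $5$ in each copy, so the girth is $6$. The six points of the first copy other than $p_1$ still pairwise have a common neighbour, so they need six different colours.
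\end{proof}

Both configurations excluded in Theorem~\ref{thmMain} do occur for planar subcubic graphs. If two vertices are joined by three internally disjoint paths of length $3$, then one of them and the three neighbours of the other form a $K_4$ in the two-step graph, as noted in~\cite{FHMNNSV}. If $G$ consists of two disjoint triangles $uab$ and $u'a'b'$ and a path $uxu'$, then the cycle $xauu'a'$ of the two-step graph and the vertex $b$ form a bad split pentagon.

\section{Conclusion}\label{secConclusion}

We have shown that subcubic graphs without cycles of length $3$ or $6$ are injectively $5$-colourable, and that $7$ is the least girth with this property. We have also proved Conjecture~\ref{conj} for a class of cyclically $5$-edge-connected graphs that includes all fullerenes.

By Theorem~\ref{thmMain}, the two-step graph of any counterexample to Conjecture~\ref{conj} contains a $K_4$ or a bad split pentagon. We have not been able to handle these two configurations in arbitrary planar graphs. Some use of planarity is unavoidable for $K_4$, by Proposition~\ref{propSix}. Split pentagons may be only a limitation of our proof, since Reed's conjecture predicts a positive answer to the following question.

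\begin{oproblem}
Does $\chi_i(G)\le 5$ hold for every subcubic graph $G$ whose two-step graph is $K_4$-free?
\end{oproblem}

The girth in our first result is best possible, but we do not know whether the number of colours is.

\begin{oproblem}
Is there a subcubic graph $G$ of girth at least $7$ with $\chi_i(G)=5$?
\end{oproblem}

\end{document}
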